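\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ts}{\tilde{s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fully localised interfacial solitary waves]{Existence of fully localised
interfacial solitary waves up to and beyond the critical density ratio}
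\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76B25, 76B55, 35Q35}
\keywords{Internal waves, Solitary waves, Interfacial tension, Variational reduction}

\begin{abstract}
We prove that the three-dimensional Euler equations for two infinitely deep
fluids with interfacial tension have fully localised solitary waves. Such waves
exist at all speeds slightly below the minimum linear phase speed, for every
density ratio up to the critical value $(21-8\sqrt5)/11$ and for an interval of
larger ratios. In that interval the associated nonlinear Schr\"odinger equation
is defocussing and has no localised solutions. The waves then do not shrink to
zero as their speed increases, and in the limit we obtain solitary waves which
travel at exactly the minimum speed. We also determine the order of the
amplitude, uniformly across the transition, and show that there are no waves of
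smaller order with finite energy and small norm.

The proof reduces the problem to a functional of the wave envelope. Its
sixth-order term is focussing for all density ratios, and this fact controls the
natural constraint set whatever the sign of the fourth-order term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns steady waves on the interface $z=\eta(x)$,
$x=(x_1,x_2)\in\R^2$, between two infinitely deep perfect fluids in irrotational
motion. The lower fluid has density $\rho_-$, the upper fluid has density
$\rho_+\in[0,\rho_-)$, and the restoring forces are gravity $g$ and interfacial
tension $\sigma>0$. The phase speed of linear waves has a positive minimum $c_0$,
given by $c_0^2=2\sqrt{g\sigma(\rho_--\rho_+)}/(\rho_-+\rho_+)$. For a wave
travelling in the $x_1$-direction with speed $c$ we write
\[
c^2=(1-\mu)c_0^2,\qquad A=\frac{\rho_--\rho_+}{\rho_-+\rho_+},\qquad
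\lambda_\mp=(1-\mu)(1\pm A).
\]
Measure lengths in units of $(\sigma/(g(\rho_--\rho_+)))^{1/2}$ and velocities in
units of $c$. The interface and the velocity potentials $\Phi_\pm$ then satisfy
\begin{align}
\Delta_{x,z}\Phi_\pm&=0 &&\text{for }\pm(z-\eta)>0,\label{eq:laplace}\\
\partial_z\Phi_\pm-\nabla\eta\cdot\nabla\Phi_\pm&=-\partial_1\eta
&&\text{for }z=\eta,\label{eq:kinematic}
\end{align}
where $\nabla=(\partial_1,\partial_2)$, together with the dynamic condition
\begin{equation}\label{eq:dynamic}
\eta-\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}
+\sum_\pm\pm\lambda_\pm\big(\partial_1\Phi_\pm-\tfrac12|\nabla_{x,z}\Phi_\pm|^2\big)=0
\qquad\text{for }z=\eta.
\end{equation}
A \emph{(fully localised) solitary wave} is a solution, smooth up to the
interface, for which $\eta\not\equiv0$ and $\eta$, $\nabla_{x,z}\Phi_\pm$ tend to
zero at infinity in every direction. It has \emph{finite energy} if
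$\eta\in H^1(\R^2)$ and $\nabla_{x,z}\Phi_\pm$ are square integrable.

The ansatz $\eta\approx\re(\zeta(x)\ee^{\ii x_1})$ with small, slowly varying
$\zeta$ leads formally to the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
-\tfrac12\partial_1^2\zeta-\partial_2^2\zeta+\mu\zeta+(A_\star^2-A^2)|\zeta|^2\zeta=0,
\qquad A_\star=\tfrac14\sqrt5 .
\end{equation}
It is focussing for $A>A_\star$, that is, for
$\rho_+/\rho_-<(21-8\sqrt5)/11\approx0.283$. For $A\leq A_\star$ and $\mu\geq0$
it has no nontrivial solution in $H^1(\R^2)$.

For a single fluid, fully localised waves were constructed by Groves \& Sun
\cite{GS} and Buffoni \emph{et al.} \cite{BGSW} for strong surface tension, and by
Buffoni, Groves \& Wahl\'en for weak surface tension \cite{BGW18} and for infinite
depth \cite{BGW22}. The last of these papers treats
\eqref{eq:laplace}--\eqref{eq:dynamic} with $A=1$. All four obtain the waves by
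perturbing localised solutions of a model equation such as \eqref{eq:nls}.

For two fluids, P\u{a}r\u{a}u, Vanden-Broeck \& Cooker \cite{PVC} computed fully
localised solutions of \eqref{eq:laplace}--\eqref{eq:dynamic} numerically, but to
our knowledge no existence proof has been published for any $\rho_+>0$. Rigorous
results for related configurations concern two-dimensional waves (Nilsson
\cite{N17}, Breit \& Wahl\'en \cite{BW}) and waves which are periodic in a
horizontal direction (Nilsson \cite{N19}). The wave packets which decay to the
undisturbed state in these papers belong to the focussing regime.

The critical density ratio has been studied for two-dimensional flows. Dias \&
Iooss \cite{DI} identified it by a formal normal-form analysis, and Laget \& Dias
\cite{LD} computed solitary waves beyond it. Agafontsev, Dias \& Kuznetsov
\cite{ADK} derived an extended NLS equation with a quintic term, a nonlocal term
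and a derivative term. It predicts that for $A$ slightly less than $A_\star$ there
are waves with $c=c_0$ and amplitude of order $(A_\star-A)^{1/2}$. Orbits of this
kind are known to exist in finite-dimensional reversible systems (Iooss
\cite{I97}), but infinite depth rules out a centre-manifold reduction. Here we
prove the existence of fully localised interfacial waves and show that this
prediction holds for the full equations in three dimensions.

\subsection{Methodology}
Solitary waves of finite energy are critical points of
\begin{equation}\label{eq:J}
\JJ(\eta)=\int_{\R^2}\Big(\tfrac12\eta^2+\sqrt{1+|\nabla\eta|^2}-1\Big)\dd x
-\lambda_-\LL(\eta)-\lambda_+\LL(-\eta),
\end{equation}
where $\LL(\eta)=\frac12\int_{z<\eta}|\nabla_{x,z}\Phi_-|^2$ and $\Phi_-$ solves
\eqref{eq:laplace}, \eqref{eq:kinematic}. Let $u=\re(\zeta\ee^{\ii x_1})$ be the
part of $\eta$ with wave vectors near $\pm\be$, where $\be=(1,0)$. We solve for
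$\eta-u$ in terms of $u$ and minimise the resulting functional $\FF(u)$ over its
natural constraint set. This scheme is due to Buffoni, Groves \& Wahl\'en
\cite{BGW18}. We take the use of the homogeneous norm $\|\nabla\zeta\|_2$ together
with Gagliardo--Nirenberg inequalities from Ehrnstr\"om, Groves \& Nilsson
\cite{EGN}, and the importance of the sixth-order term from \cite{DI,ADK}.

Two features of the present problem call for new arguments. The reductions in
\cite{BGW18,EGN} require a bound for $\|u\|_2$, which is not available as
$\mu\to0$ with $A<A_\star$. We therefore develop an $L^p$-theory (Section
\ref{sec:spaces}) in which only $\|u\|_6$ needs to be small. It gives an expansion
\[
\FF=\QQ+\FF_4+\FF_6+O(\|u\|_6^7),\qquad
\QQ(u)\eqsim\|\nabla\zeta\|_2^2+\mu\|\zeta\|_2^2,
\]
with $\FF_n$ homogeneous of degree $n$ (Section \ref{sec:reduction}).

Secondly, near $A=A_\star$ the term $\FF_4$ is indefinite and nonlocal at leading
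order. It drops out of the combination $\FF(u)-\frac14\dd\FF[u](u)$, however, and
we show that $\FF_6$ is negative, up to a small multiple of $\QQ$, for every $A$.
This combination is therefore coercive, and one argument covers the focussing,
critical and defocussing cases (Sections \ref{sec:existence} and
\ref{sec:amplitude}).

To state the result, set
\[
\alpha=A_\star-A,\qquad s=\alpha+\sqrt{\alpha^2+\mu}.
\]
As $\mu\downarrow0$, $s$ is of order $\mu$ if $A>A_\star$, equals $\mu^{1/2}$ if
$A=A_\star$, and tends to $2\alpha$ if $A<A_\star$.

\begin{theorem}\label{thm:main}
There are constants $\delta,r_0,C>0$ such that the following statements hold for
all $A\in[0,1]$ and $\mu\in[0,\delta]$.
\begin{itemize}
\item[(i)] {\bf (Subcritical speeds.)} If $\mu>0$ and $A\geq A_\star-\delta$, then
\eqref{eq:laplace}--\eqref{eq:dynamic} has a fully localised solitary wave of
finite energy. It satisfies
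\[
\|\eta-\re(\zeta\ee^{\ii x_1})\|_\infty\leq Cs^{3/5},\qquad
\|\nabla\zeta\|_2^2+\mu\|\zeta\|_2^2\leq Cs
\]
for some $\zeta\in H^1(\R^2)$.
\item[(ii)] {\bf (The critical speed.)} If $\mu=0$ and
$A_\star-\delta\leq A<A_\star$, then \eqref{eq:laplace}--\eqref{eq:dynamic} has a
fully localised solitary wave. It is the limit in $C^\infty_{\mathrm{loc}}$ of
translates of the waves in (i) along a sequence $\mu_n\downarrow0$.
\item[(iii)] {\bf (The amplitude.)} The waves in (i) and (ii) satisfy
\[
C^{-1}s\leq\|\eta\|_\infty^2\leq Cs,\qquad\|\eta\|_{W^{2,6}}^6\leq Cs.
\]
\item[(iv)] {\bf (Absence of smaller waves.)} Every solitary wave of finite energy
with $\|\eta\|_{W^{2,6}}\leq r_0$ satisfies $\|\eta\|_\infty^2\geq C^{-1}s$.
\end{itemize}
\end{theorem}

We do not assert that the waves in (ii) have finite energy. For
$A<A_\star-\delta$ part (iv) excludes arbitrarily small waves of finite energy;
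the existence of large ones in that range remains open.

\section{Function spaces}\label{sec:spaces}

Throughout, $A\in[0,1]$ and $\mu\in[0,\mu_0]$, where $\mu_0\leq\frac12$ is fixed in
Section \ref{sec:reduction}. All constants are independent of $A$ and $\mu$. Let
$H=L^2((-\infty,0);\R^3)$, complexified when necessary. We regard a vector field
$w=(w',w_3)$ on $\{(x,y):y<0\}$ as an $H$-valued function of $x$, and write
$L^p(H)$ for $L^p(\R^2;H)$, with norm $\|\cdot\|_p$. The $L^2$ pairing is
$\langle\cdot,\cdot\rangle$, $\D=-\ii\nabla$, and the \emph{spectrum} of a function
is the support of its Fourier transform in $x$.

We use Mikhlin's theorem in the following form \cite[Theorem 6.1.6]{BL}. If the
values of $q(k)$ are operators between Hilbert spaces and
$|k|^{|\gamma|}\|\partial^\gamma q(k)\|\leq M$ for $k\neq0$, $|\gamma|\leq2$, then
$q(\D)$ has norm $O(M)$ on $L^p$ for each $p\in(1,\infty)$.

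Let $P$ be the orthogonal projection of $L^2(H)$ onto the gradient fields. It is
computed by extending $w'$ evenly and $w_3$ oddly in $y$ and applying the
multiplier $\xi\xi^{\mathrm T}/|\xi|^2$, where $\xi=(k,l)$ is dual to $(x,y)$. Thus
$P=P(\D)$, where $P(k)$ is an operator on $H$ which satisfies Mikhlin's condition,
and $P(0)w=(0,w_3)$. Let $S=S(\D)$, where
\[
S(k)=-\ii k_1\ee^{|k|y}\big(\ii k/|k|,1\big)\in H,\qquad S(0)=0.
\]
The field $S\eta$ is the gradient of a harmonic function whose $y$-derivative at
$y=0$ is $-\partial_1\eta$. Hence $PS=S$ and $S^*S=\D_1^2/|\D|$. Since
$\|\partial^\gamma S(k)\|_H\lesssim|k|^{1/2-|\gamma|}$, the operators
\begin{equation}\label{eq:bounded}
P:W^{j,p}(H)\to W^{j,p}(H),\quad S:W^{j+1,p}\to W^{j,p}(H),\quad
S^*:W^{1,p}(H)\to L^p
\end{equation}
are bounded for $1<p<\infty$ and $j\geq0$.

Put $\phi(x,y)=\Phi_-(x,y+\eta(x))$ and $w=\nabla_{x,y}\phi$. The fluid velocity is
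$v=(w'-w_3\nabla\eta,w_3)$, and $|v|^2=w\cdot(I+B)w$, where $B=B_1+B_2$ and
\[
B_1w=-(w_3\nabla\eta,\nabla\eta\cdot w'),\qquad B_2w=(0,|\nabla\eta|^2w_3).
\]
For $w\in L^2(H)$ the weak form of \eqref{eq:laplace}, \eqref{eq:kinematic} is
$Pw=w$, $P(I+B)w=S\eta$, or equivalently $w+PBw=S\eta$. Because $W^{1,6}$ embeds in
$L^\infty$, the series
\begin{equation}\label{eq:neumann}
w(\eta)=\sum_{j\geq0}(-PB)^jS\eta
\end{equation}
converges in $W^{1,6}(H)$ for $\|\eta\|_{W^{2,6}}<r_1$ if $r_1$ is small. If $\eta$
belongs to
\[
Z=\{\eta\in H^1\cap W^{2,6}:\|\eta\|_{W^{2,6}}<r_1\},
\]
the series also converges in $L^2(H)$, and its sum is the only solution in that
space. The upper potential is $\Phi_+(x,z)=\Phi_-(x,-z)$ with $\Phi_-$ computed for
the interface $-\eta$. With $w=w(\eta)$ we define
\begin{align*}
K(\eta)&=S^*w-\dv\int_{-\infty}^0v'v_3\,\dd y,\\
N(\eta)&=\eta-\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}
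-\lambda_-K(\eta)+\lambda_+K(-\eta).
\end{align*}

\begin{lemma}\label{lem:EL}
The functional $\JJ$ is smooth on $Z$ and $\dd\JJ[\eta](h)=\langle N(\eta),h\rangle$.
For $\eta\in Z$ the function $N(\eta)$ is the left-hand side of \eqref{eq:dynamic}.
\end{lemma}

\begin{proof}
Smoothness follows from \eqref{eq:neumann} and the formula
\begin{equation}\label{eq:max}
\LL(\eta)=\tfrac12\langle S\eta,w(\eta)\rangle
=\max_{Pw=w}\big(\langle S\eta,w\rangle-\tfrac12\langle w,(I+B)w\rangle\big).
\end{equation}
Differentiating at the maximiser gives $\dd\LL[\eta](h)=\langle K(\eta),h\rangle$.

The equations $\partial_yw'=\nabla w_3$ and $\dv_{x,y}(I+B)w=0$ give
\begin{equation}\label{eq:dy}
\partial_yw'=\nabla w_3,\qquad
(1+|\nabla\eta|^2)\partial_yw_3=\nabla\eta\cdot\nabla w_3-\dv(w'-w_3\nabla\eta),
\end{equation}
so that $\partial_yw\in L^6(H)$. In the physical variables $v$ has zero curl and
divergence, which implies that
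\[
\dv(v'v_3)=\partial_y\big(v_3\nabla\eta\cdot v'+\tfrac12|v|^2-v_3^2\big).
\]
Integrate over $y<0$ and use \eqref{eq:kinematic} to find that
$\dv\int v'v_3\,\dd y=(\frac12|v|^2+v_3\partial_1\eta)|_{y=0}$. For a gradient field
$S^*w=w_1|_{y=0}=(v_1+v_3\partial_1\eta)|_{y=0}$. Hence
$K(\eta)=(v_1-\frac12|v|^2)|_{y=0}$.
\end{proof}

The linear part of $N$ is $m(\D)$, where
\begin{equation}\label{eq:m}
m(k)=1+|k|^2-2(1-\mu)\frac{k_1^2}{|k|}=(|k|-1)^2+\frac{2(k_2^2+\mu k_1^2)}{|k|}.
\end{equation}
The nonlinear terms gain integrability with each factor. To record this fact, fix
$p\in\{6,10\}$ and put
\[
p_j=p/\min(j,5),\qquad E_j=W^{2,p}\cap W^{2,p_j},\qquad j\geq1.
\]

\begin{lemma}\label{lem:graded}
One has $N(\eta)=m(\D)\eta+\sum_{n\geq2}N_n(\eta,\dots,\eta)$, where $N_n$ is
$n$-linear and
\[
\|N_n(\eta_1,\dots,\eta_n)\|_{L^p\cap L^{p_j}}\leq C^n\prod_{i=1}^n\|\eta_i\|_{E_{j_i}},
\qquad j=j_1+\dots+j_n .
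\]
\end{lemma}

\begin{proof}
Expand \eqref{eq:neumann} and the curvature term. This exhibits $N_n$ as a linear
combination of expressions of the following kind, with coefficients whose moduli
sum to at most $C^n$. One starts from $n$ factors $\nabla\eta_i$ or $S\eta_i$ and
performs $O(n)$ operations, each of which is either $P$ or a pointwise bounded
bilinear map from a fixed finite list. One then applies $\dv$ or $S^*$.

By \eqref{eq:bounded} it suffices to check that the spaces
$Y_j=W^{1,p}\cap W^{1,p_j}$ of Hilbert-valued functions satisfy
$Y_iY_j\subset Y_{i+j}$. The space $W^{1,p}$ is closed under products, and for
$i+j\leq5$ the remaining bound is H\"older's inequality. If $i+j>5$, choose positive
integers $i'\leq i$, $j'\leq j$ with $i'+j'=5$, and note that $Y_i\subset Y_{i'}$,
$Y_j\subset Y_{j'}$.
\end{proof}

\section{Variational reduction}\label{sec:reduction}

Let $\Sigma=[-\frac1{10},\frac1{10}]^2$ and let $\chi$ be the characteristic
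function of $(\be+\Sigma)\cup(-\be+\Sigma)$. We use squares so that $\chi(\D)$ is
bounded on $L^p$ for $1<p<\infty$, by the theorem of M.~Riesz. Let $X$ be the
Hilbert space of real functions in $\chi(\D)L^2$. We always write $u\in X$ as
\[
u=\re(\zeta\ee^{\ii x_1}),\qquad\operatorname{supp}\hat\zeta\subset\Sigma .
\]
One has $\|u\|_p\eqsim\|\zeta\|_p$ and, by Bernstein's inequality,
$\|u\|_{W^{j,q}}\lesssim\|u\|_p$ for $p\leq q\leq\infty$. Since
$m(k)\eqsim|k\mp\be|^2+\mu$ on $\pm\be+\Sigma$,
\begin{equation}\label{eq:Q}
\QQ(u):=\tfrac12\langle m(\D)u,u\rangle\eqsim\|\nabla\zeta\|_2^2+\mu\|\zeta\|_2^2,
\qquad\|\Delta\zeta\|_2\lesssim\|m(\D)u\|_2 .
\end{equation}
Outside the two squares $m(k)\eqsim1+|k|^2$. By Mikhlin's theorem
\[
G=(1-\chi(\D))m(\D)^{-1}
\]
is bounded from $L^p$ to $W^{2,p}$ for $1<p<\infty$. The equations $\chi(\D)\eta=u$,
$(1-\chi(\D))N(\eta)=0$ are equivalent to
\begin{equation}\label{eq:fixed}
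\eta=u-G\sum_{n\geq2}N_n(\eta,\dots,\eta).
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $U=\{u\in X:\|u\|_6<R\}$ with $R$ sufficiently small. For $u\in U$ equation
\eqref{eq:fixed} has a solution
\[
\eta(u)=u-G\sum_{n\geq2}M_n(u),
\]
and it is the only solution in a fixed small ball of $W^{2,6}$. Here $M_n$ is a
homogeneous polynomial of degree $n$, whose $n$-linear form satisfies
\begin{equation}\label{eq:Mn}
\|M_n(u_1,\dots,u_n)\|_{L^p\cap L^{p_n}}\leq C^n\prod_{i=1}^n\|u_i\|_p,\qquad p\in\{6,10\}.
\end{equation}
The mapping $u\mapsto\eta(u)$ is smooth from $U$ to $Z$, and
\begin{equation}\label{eq:eta}
\|\eta(u)\|_{W^{2,q}}\lesssim\|u\|_q\quad(q=2,4,6),\qquad
\|\eta(u)-u\|_\infty\lesssim\|u\|_{10}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $\eta_1=u$ and, for $n\geq2$,
\begin{equation}\label{eq:recursion}
M_n=\sum_{j=2}^n\ \sum_{n_1+\dots+n_j=n}N_j(\eta_{n_1},\dots,\eta_{n_j}),\qquad
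\eta_n=-GM_n .
\end{equation}
By Lemma \ref{lem:graded} and induction, the norm of $\eta_n$ as an $n$-linear map
from band-limited $L^p$ to $E_n$ is at most the $n$th Taylor coefficient of the
solution $T(t)$, $T(0)=0$, of $T=Ct+C\sum_{j\geq2}(CT)^j$. This solution is analytic
near $t=0$, which proves \eqref{eq:Mn} and the convergence of the series. Uniqueness
holds because the right-hand side of \eqref{eq:fixed} is a contraction on a small
ball of $W^{2,6}$.

For $p=6$ and $n\geq3$ one has $E_n\subset H^2\cap W^{2,6}$, so that
$\sum_{n\geq3}\eta_n$ converges in this space and is $O(\|u\|_6^3)$. H\"older's
inequality gives
$\|\eta_2\|_{W^{2,q}}\lesssim\|u\|_{2q}^2\leq\|u\|_\infty\|u\|_q$. These facts yield
the smoothness and the first estimate in \eqref{eq:eta}. The second follows from
\eqref{eq:Mn} with $p=10$.
\end{proof}

The reduced functional is $\FF(u)=\JJ(\eta(u))$. Since
$(1-\chi(\D))N(\eta(u))=0$,
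\begin{equation}\label{eq:dF}
\dd\FF[u](h)=\langle N(\eta(u)),h\rangle,\qquad
N(\eta(u))=m(\D)u+\chi(\D)\sum_{n\geq2}M_n(u).
\end{equation}
Thus $u$ is a critical point of $\FF$ if and only if $N(\eta(u))=0$. The spectra of
$M_2(u)$ and $M_4(u)$ lie within $\frac25$ of even multiples of $\be$ in each
coordinate, so that $\chi(\D)$ annihilates them. With
$\FF_n(u)=\frac1n\langle M_{n-1}(u),u\rangle$ we obtain
\begin{equation}\label{eq:F}
\FF=\QQ+\FF_4+\sum_{n\geq6}\FF_n,\qquad|\FF_n(u)|\leq(C\|u\|_6)^n\quad(n\geq6),
\end{equation}
where the estimate follows from \eqref{eq:Mn} with $p=6$, $p_{n-1}=\frac65$.

The leading parts of $\FF_4$ and $\FF_6$ are determined by periodic waves. All the
above formulae apply to $2\pi$-periodic functions of $x_1$ alone if integrals over
$x$ are replaced by mean values, which we denote by a bar. The multipliers then act
through their values at integer multiples of $\be$. For $u=a\cos x_1$ the periodic
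reduced functional has the form
\[
\tfrac12\mu a^2+\kappa a^4+\kappa_6a^6+O(a^8),
\]
where $\kappa$ and $\kappa_6$ are smooth functions of $(A,\mu)$.

\begin{lemma}\label{lem:coefficients}
One has
\[
\kappa=\tfrac14(A_\star^2-A^2)+O(\mu),\qquad
\kappa_6=-\big(A^2-\tfrac{11}{96}\big)^2-\tfrac{59}{2304}+O(\mu).
\]
\end{lemma}

\begin{proof}
Let $\mu=0$ and write $x$ for $x_1$. The function $\eta(a\cos x)$ is even. It has mean
zero because the symbols of $\dv$ and $S^*$ vanish at the origin. Up to $O(a^4)$ it
therefore equals
\begin{equation}\label{eq:three}
\eta=a\cos x+b\cos2x+d\cos3x
\end{equation}
with $b=O(a^2)$, $d=O(a^3)$. Since $\JJ$ is stationary with respect to all harmonics
but the first, this truncation changes it by $O(a^8)$. We assign the weights $1,2,3$
to $a,b,d$ and compute $\JJ$ for \eqref{eq:three} up to weight six.

Insert the classical trial potentials
$\Phi_-=\sum_{n=1}^3\beta_n\ee^{nz}\sin nx$ into \eqref{eq:max}. For these potentials
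\eqref{eq:kinematic} states that $\sum\beta_n\ee^{n\eta}\cos nx-\eta$ is constant.
Terms of weight at most three contain only harmonics up to the third, so this
condition can be met, with $\beta_n=O(a^n)$, up to an error of weight four.
Restricting the maximum in \eqref{eq:max} to these potentials thus causes an error
of weight eight. The quantity to be maximised is
$\beta\cdot f-\frac12\beta\cdot\Gamma\beta$, where
\[
f_n=\overline{\ee^{n\eta}\cos nx},\qquad
\Gamma_{jn}=\frac{jn}{j+n}\,\overline{\ee^{(j+n)\eta}\cos(j-n)x}.
\]
Hence $2\LL=f\cdot\Gamma^{-1}f$ to the required order. Expanding the exponentials as
far as needed gives
\begin{gather*}
f_1=\tfrac12a+\tfrac14ab+\tfrac1{16}a^3+\tfrac14bd+\tfrac18ab^2+\tfrac1{16}a^2d
+\tfrac1{24}a^3b+\tfrac1{384}a^5,\\
f_2=b+\tfrac12a^2+ad+a^2b+\tfrac16a^4,\qquad f_3=\tfrac32d+\tfrac94ab+\tfrac9{16}a^3,\\
\Gamma_{11}=\tfrac12\big(1+a^2+b^2+a^2b+\tfrac14a^4\big),\qquad
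\Gamma_{12}=a+\tfrac32ab+\tfrac98a^3,\\
\Gamma_{13}=\tfrac32(b+a^2),\qquad\Gamma_{22}=1+4a^2,\qquad\Gamma_{23}=3a,\qquad
\Gamma_{33}=\tfrac32 .
\end{gather*}
Gaussian elimination writes $f\cdot\Gamma^{-1}f$ as the sum of the three terms
\begin{gather*}
\frac{f_1^2}{\Gamma_{11}}=\tfrac12a^2+\tfrac12a^2b-\tfrac38a^4+\tfrac12abd
-\tfrac18a^2b^2+\tfrac18a^3d-\tfrac{41}{48}a^4b+\tfrac{101}{384}a^6,\\
\frac{\big(b-\frac12a^2+ad-a^2b-\frac1{12}a^4\big)^2}{1+2a^2},\qquad
\tfrac32\big(d-\tfrac32ab+\tfrac38a^3\big)^2,
\end{gather*}
so that
\begin{equation}\label{eq:L}
\begin{split}
2\LL(\eta)={}&\tfrac12a^2+b^2+\tfrac32d^2-\tfrac12a^2b-\tfrac18a^4-2abd\\
&-\tfrac34a^2b^2+\tfrac14a^3d+\tfrac7{24}a^4b+\tfrac{11}{192}a^6 .
\end{split}
\end{equation}
The first term in \eqref{eq:J} becomes
\[
\tfrac12a^2+\tfrac54b^2+\tfrac52d^2-\tfrac3{64}a^4-\tfrac34a^2b^2+\tfrac3{16}a^3d
+\tfrac5{256}a^6 .
\]
The combination $(1+A)\LL(\eta)+(1-A)\LL(-\eta)$ is obtained from \eqref{eq:L} by
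multiplying the monomials of odd degree by $A$. Therefore
\[
\JJ=\big(\tfrac14b^2+\tfrac12Aa^2b+\tfrac5{64}a^4\big)
+\big(d^2+2Aabd-\tfrac1{16}a^3d-\tfrac7{24}Aa^4b-\tfrac{29}{768}a^6\big).
\]
Stationarity in $b$ and $d$ gives $b=-Aa^2$ and $d=(A^2+\frac1{32})a^3$, up to
$O(a^4)$. It follows that $\kappa=\frac5{64}-\frac14A^2$ and
\[
\kappa_6=-\big(A^2+\tfrac1{32}\big)^2+\tfrac7{24}A^2-\tfrac{29}{768}
=-\big(A^2-\tfrac{11}{96}\big)^2-\tfrac{59}{2304}.\qedhere
\]
\end{proof}

\begin{remark}
Formula \eqref{eq:L} can be checked against two classical results for a single
fluid, in suitable units. For pure gravity waves it yields Stokes's relation
$c^2=1+a^2+\frac54a^4+\cdots$. For pure capillary waves it yields
$c^2=1-\frac18a^2+\frac1{128}a^4+\cdots$, in agreement with Crapper's exact
solution \cite{Cr}.
\end{remark}

We now fix $\mu_0$ so that $\kappa_6\leq-\frac1{50}$ for all $A\in[0,1]$,
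$\mu\in[0,\mu_0]$. The next two lemmata transfer the periodic calculation to
localised functions.

\begin{lemma}\label{lem:quartic}
For all $u\in X$,
\begin{align}
\big|\FF_4(u)-\kappa\|\zeta\|_4^4\big|&\lesssim\|\nabla\zeta\|_2\|\zeta\|_6^3,\label{eq:F4}\\
\|\chi(\D)M_3(u)\|_2&\lesssim|\kappa|\|\zeta\|_6^3+\|\nabla\zeta\|_{10/3}\|\zeta\|_{10}^2.
\label{eq:M3}
\end{align}
\end{lemma}

\begin{proof}
By a \emph{remainder} we mean a finite sum of terms
$\Lambda(\partial_j\zeta_1,\zeta_2,\zeta_3,\zeta_4)$, where each $\zeta_i$ is $\zeta$
or $\bar\zeta$ and $\Lambda$ is a translation-invariant four-linear form. We require
$\Lambda$ to be bounded on functions with spectrum in $\Sigma$ with respect to the
norms of $L^{q_1},\dots,L^{q_4}$, whenever $1<q_i<\infty$ and $\sum1/q_i=1$.

We claim that $\FF_4-\kappa\|\zeta\|_4^4$ is a remainder. Estimate \eqref{eq:F4} then
follows with the exponents $(2,6,6,6)$. To obtain \eqref{eq:M3}, differentiate and use
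$\dd\FF_4[u](h)=\langle M_3(u),h\rangle$. If the derivative $\partial_j$ falls on the
envelope of $h$, translation invariance allows us to move it to the other three
arguments. We may therefore use the exponents $\frac{10}3,10,10$ for
$\partial_j\zeta,\zeta,\zeta$ and the exponent $2$ for $h$.

To prove the claim, expand $\JJ(u+\eta_2+\cdots)$ using \eqref{eq:neumann}. With $B_j$
evaluated at $u$, one finds that
\[
\FF_4=-\tfrac18\|\nabla u\|_4^4+(1-\mu)\big(\langle Su,B_2Su\rangle-\|PB_1Su\|_2^2\big)
-\tfrac12\langle M_2,GM_2\rangle,
\]
where
\[
M_2=2(1-\mu)A\Big(S^*B_1Su+\dv\int_{-\infty}^0(Su)'(Su)_3\,\dd y\Big).
\]
The functions $B_1Su$ and $M_2$ split into orthogonal parts with spectra in $2\Sigma$
and $\pm2\be+2\Sigma$.

First omit the parts with spectrum in $2\Sigma$. Each remaining multiplier $q(\D)$ acts
on a function $f\ee^{\ii nx_1}$ with $n\in\{\pm1,\pm2\}$, and $q$ is smooth near its
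spectrum. Thus
\[
q(\D)(f\ee^{\ii nx_1})=\ee^{\ii nx_1}\Big(q(n\be)f+\sum_jq_j(\D)\partial_jf\Big)
\]
with smooth, compactly supported $q_j$. Quartic terms which retain a factor
$\ee^{\ii nx_1}$, $n\neq0$, integrate to zero. Up to a remainder we therefore obtain
$\|\zeta\|_4^4$ times the corresponding periodic coefficient.

Now consider the omitted parts. Up to terms containing a factor $\nabla\zeta$ or
$\nabla\bar\zeta$, the part of $B_1Su$ with spectrum in $2\Sigma$ is $|\zeta|^2v_0$,
where $v_0=(\frac12\ee^y,0,0)$. That of $M_2$ is a multiple of $S^*(|\zeta|^2v_0)$.
Direct calculation gives
\[
\|P(k)v_0\|_H^2=\frac{k_1^2(2+|k|)}{8|k|(1+|k|)^2},\qquad
S(k)^*v_0=\frac{k_1^2}{2|k|(1+|k|)}.
\]
Both symbols are $k_1$ times a Mikhlin multiplier, so these parts contribute a
remainder. They contribute nothing in the periodic problem because $P(0)v_0=0$ and
$S(0)=0$.
\end{proof}

\begin{lemma}\label{lem:sextic}
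There are constants $c_1,C>0$ such that
\[
\FF_6(u)\leq-c_1\|u\|_6^6+C\|u\|_6^4\,\QQ(u),\qquad u\in X.
\]
\end{lemma}

\begin{proof}
Suppose first that the spectrum of $\zeta$ lies in $\{|k|\leq r\}$. We show that
\begin{equation}\label{eq:narrow}
\FF_6(u)=(\kappa_6+o(1))\|\zeta\|_6^6\qquad\text{as }r\to0,
\end{equation}
uniformly in $\zeta$, $A$ and $\mu$.

By \eqref{eq:recursion}, $M_5(u)$ is a finite sum of expressions built from $u$ by
pointwise bilinear maps and the multipliers $\nabla,\dv,S,S^*,P,G$. We claim that each
intermediate expression of degree $j\leq5$ equals
\[
\sum_{i=0}^j\zeta^i\bar\zeta^{j-i}\ee^{\ii(2i-j)x_1}v_i
\]
up to an error whose $L^{6/j}$-norm is $o(1)\|\zeta\|_6^j$. Here the $v_i$ are the
scalars or vectors which occur in the periodic problem, where $\zeta$ is constant. They
range over a compact set as $A$ and $\mu$ vary.

The claim is preserved by products, by H\"older's inequality. All the spectra lie in a
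fixed bounded set, so the multipliers act boundedly on the errors. The functions
$\zeta^i\bar\zeta^{j-i}$ have spectrum in $\{|k|\leq5r\}$. It remains to check that, for
each of the multipliers $q$, each integer $n$ and each $v$, the Mikhlin constant of
\[
\psi(k/r)\big(q(k+n\be)-q(n\be)\big)v
\]
tends to zero with $r$, where $\psi\in C_0^\infty$ is fixed. For $n\neq0$ it is $O(r)$,
since $q$ is smooth near $n\be$. For $n=0$ it is $O(r)$ for $\nabla,\dv,G$, and
$O(r^{1/2})$ for $S,S^*$.

For $q=P$ and $n=0$, let $\pi(k,l)=\xi\xi^{\mathrm T}/|\xi|^2$. One has
$|k|^{|\gamma|}|\partial_k^\gamma(\pi(k,l)-\pi(0,l))|\lesssim|k|/|\xi|$. The constant is
therefore at most a multiple of
\[
\Big(\int_\R\frac{r^2}{r^2+l^2}|\hat v(l)|^2\,\dd l\Big)^{1/2},
\]
where $\hat v$ is the Fourier transform in $y$ of the extension of $v$. This quantity
tends to zero, uniformly for $v$ in a compact set. The claim follows by induction, and
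pairing $M_5(u)$ with $u$ gives \eqref{eq:narrow}.

Fix $r$ so that the factor in \eqref{eq:narrow} is at most $-\frac1{100}$. For general
$u$ write $\zeta=\zeta_\flat+\zeta_\sharp$, where $\zeta_\flat$ is obtained from $\zeta$
by a smooth Fourier cut-off which is supported in $\{|k|\leq r\}$ and equals one for
$|k|\leq r/2$. The six-linear form of $\FF_6$ is bounded on $L^6$ by \eqref{eq:Mn}, so
that
\[
\FF_6(u)\leq-\tfrac1{100}\|\zeta\|_6^6+C\|\zeta_\sharp\|_6\|\zeta\|_6^5 .
\]
Finally
$\|\zeta_\sharp\|_6^6\leq\|\zeta_\sharp\|_\infty^4\|\zeta_\sharp\|_2^2
\lesssim\|u\|_6^4\|\nabla\zeta\|_2^2$, and Young's inequality completes the proof.
\end{proof}

\section{Existence theory}\label{sec:existence}

Define
\[
\GG(u)=\dd\FF[u](u),\qquad\EE(u)=\QQ(u)+\|u\|_6^6,\qquad
\NN=\{u\in U\setminus\{0\}:\GG(u)=0\}.
\]
The \emph{natural constraint set} $\NN$ contains all nontrivial critical points of
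$\FF$. It is convenient to replace $s$ by
\begin{equation}\label{eq:ts}
\ts=\kappa+\sqrt{\kappa^2+\mu},\qquad\text{so that}\qquad2\kappa\ts=\ts^2-\mu .
\end{equation}
One has $\ts\eqsim s$. Indeed $\kappa=\frac14(A_\star+A)\alpha+O(\mu)$, and
$t+\sqrt{t^2+\mu}$ is comparable to $t+\sqrt\mu$ for $t\geq0$ and to
$\mu/(|t|+\sqrt\mu)$ for $t<0$.

\begin{proposition}\label{prop:basic}
If $R$ is sufficiently small, there are constants $c_2,C>0$ such that for all $u\in U$
\begin{gather}
\FF(u)-\tfrac14\GG(u)\geq c_2\EE(u),\qquad
\dd\GG[u](u)-4\GG(u)\leq-c_2\EE(u),\label{eq:coercive}\\
\QQ(u)-C\|u\|_6^6\leq\GG(u)-4\kappa\|\zeta\|_4^4\leq C\QQ(u)-c_2\|u\|_6^6.\label{eq:twosided}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:F} and homogeneity,
\begin{align*}
\GG&=2\QQ+4\FF_4+6\FF_6+O(\|u\|_6^7),\\
\FF-\tfrac14\GG&=\tfrac12\QQ-\tfrac12\FF_6+O(\|u\|_6^7),\\
\dd\GG[u](u)-4\GG&=-4\QQ+12\FF_6+O(\|u\|_6^7).
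\end{align*}
Lemma \ref{lem:sextic} now gives \eqref{eq:coercive}. For \eqref{eq:twosided} we also use
\eqref{eq:F4} and Young's inequality.
\end{proof}

The number $R$ is fixed from now on. The next result bounds $\NN$ away from the origin.

\begin{proposition}\label{prop:lower}
Every $u\in\NN$ satisfies $\|\eta(u)\|_\infty^2\gtrsim\ts$.
\end{proposition}

\begin{proof}
Let $\eta=\eta(u)$ and $\omega=\|\eta\|_\infty^2$. Since $u=\chi(\D)\eta$, it follows from
\eqref{eq:eta} that
\[
\|u\|_6^6\lesssim\omega\|\eta\|_4^4\lesssim\omega\|\zeta\|_4^4,\qquad
\|\zeta\|_4^4\lesssim\omega\|\eta\|_2^2\lesssim\omega\|\zeta\|_2^2 .
\]
The first inequality in \eqref{eq:twosided} shows that
$0<\QQ(u)\leq(C\omega-4\kappa)\|\zeta\|_4^4$. Using \eqref{eq:Q}, we conclude that
\[
C\omega>4\kappa,\qquad\mu\lesssim(C\omega-4\kappa)\omega .
\]
If $\kappa\geq0$, then $\omega\gtrsim\kappa+\sqrt\mu\gtrsim\ts$. If $\kappa<0$, then
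$\omega(\omega+|\kappa|)\gtrsim\mu=\ts(\ts+2|\kappa|)$, and again $\omega\gtrsim\ts$.
\end{proof}

\begin{proposition}\label{prop:level}
If $\mu>0$ and $\mu$, $\ts$ are sufficiently small, then $\NN\neq\emptyset$ and
$\inf_\NN\FF\lesssim\ts$.
\end{proposition}

\begin{proof}
Fix a nonzero Schwartz function $\zeta_0$ with spectrum in $\Sigma$. Put
$r^2=\mu+\ts^2\leq1$ and $\theta=\ts^2/r^2\in(0,1)$, and let $u_t$ have the envelope
$\zeta(x)=t\ts^{1/2}\zeta_0(rx)$. By \eqref{eq:Q} and \eqref{eq:ts},
\[
\QQ(u_t)\lesssim t^2\ts,\qquad
2\kappa\|\zeta\|_4^4=(2\theta-1)t^4\ts\|\zeta_0\|_4^4,\qquad
\|\zeta\|_6^6=\theta t^6\ts\|\zeta_0\|_6^6 .
\]
As long as $u_t\in U$, inequality \eqref{eq:twosided} therefore gives
\[
\GG(u_t)\leq\ts\big[(C_1t^2-C_2t^4)+\theta(2C_2t^4-C_3t^6)\big]
\]
with fixed positive constants $C_j$. Choose $t_0$, depending only on these constants, so
that both terms in round brackets are negative at $t=t_0$. If $\ts$ is small, then
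$u_t\in U$ for $0\leq t\leq t_0$. Since $\GG(u_t)>0$ for small $t>0$, there is
$t\in(0,t_0)$ with $u_t\in\NN$. For this $t$ we find from \eqref{eq:F} and \eqref{eq:F4}
that $\FF(u_t)\lesssim\EE(u_t)+|\kappa|\|\zeta\|_4^4\lesssim\ts$.
\end{proof}

\begin{proposition}\label{prop:PS}
If $\mu>0$ and $\mu$, $\ts$ are sufficiently small, there is a sequence
$\{u_n\}\subset\NN$ such that $\EE(u_n)\lesssim\ts$, $\|u_n\|_6<R/2$ and
$N(\eta(u_n))\to0$ in $L^2$.
\end{proposition}

\begin{proof}
On $\NN$ we have $\FF\geq c_2\EE$ and $\dd\GG[u](u)\leq-c_2\EE(u)$ by
\eqref{eq:coercive}. We also have $\|u\|_2^2\gtrsim\|u\|_6^2\gtrsim\ts$ by
\eqref{eq:eta} and Proposition \ref{prop:lower}. Thus $\NN$ is a smooth hypersurface in
$X$, and $\NN\cap\{\|u\|_6\leq R/2\}$ is closed.

By Proposition \ref{prop:level}, every minimising sequence for $\FF|_\NN$ eventually
satisfies $\EE(u_n)\lesssim\ts$, and hence $\|u_n\|_6\leq R/4$ when $\ts$ is small. It is
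bounded in $X$ because $\mu>0$. Ekeland's principle \cite{Ek}, applied on the above
closed set, gives a minimising sequence $\{u_n\}$ and real numbers $\nu_n$ with
\[
\dd\FF[u_n]-\nu_n\,\dd\GG[u_n]\to0\quad\text{in }X^*.
\]
Evaluating at $u_n$ shows that $\nu_n\to0$, because $\dd\FF[u_n](u_n)=0$ and
$|\dd\GG[u_n](u_n)|\gtrsim\ts^3$. The functionals $\dd\GG[u_n]$ are bounded in $X^*$ by
\eqref{eq:Mn}. Hence $\dd\FF[u_n]\to0$, which by \eqref{eq:dF} is the assertion.
\end{proof}

The following compactness result needs no bound in $L^2$, so it also applies as
$\mu\to0$.

\begin{lemma}\label{lem:compact}
Fix $A$ and let $\mu_n\to\mu$ in $[0,\mu_0]$. Suppose that $u_n\in X$,
$\|u_n\|_6\leq R/2$, and that the functions $\eta^{(n)}=\eta(u_n)$, computed with the
parameter $\mu_n$, satisfy
\[
N(\eta^{(n)})\to0\ \text{ in }L^2,\qquad
\gamma_0:=\liminf_{n\to\infty}\|\eta^{(n)}\|_\infty>0.
\]
After translations, a subsequence of $\{\eta^{(n)}\}$ converges in
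$C^\infty_{\mathrm{loc}}$ and weakly in $W^{2,6}$ to the interface $\eta$ of a solitary
wave with parameter $\mu$, and $\|\eta\|_\infty\geq\gamma_0/2$. If $\{u_n\}$ is bounded in
$L^2$, this wave has finite energy.
\end{lemma}

\begin{proof}
Translate so that $|\eta^{(n)}(0)|\geq\gamma_0/2$ for large $n$. The mappings
$u\mapsto\eta(u)\in W^{2,6}$ and $u\mapsto w(\pm\eta(u))\in W^{1,6}(H)$ are given by power
series which converge with respect to $\|u\|_6$. Their derivatives of each order are
therefore bounded with respect to this norm for $\|u\|_6\leq R/2$. These mappings commute
with translations, and $\|\partial^\gamma u\|_6\lesssim\|u\|_6$ for every $\gamma$.
Differentiating with respect to translations shows that $\eta^{(n)}$ is bounded in
$W^{j,6}$, and $w_n^\pm=w(\pm\eta^{(n)})$ in $W^{j,6}(H)$, for every $j$. By
\eqref{eq:dy} and induction, each derivative $\partial_x^\gamma\partial_y^jw_n^\pm$ is
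bounded in $L^6(H)$.

A subsequence therefore converges with all derivatives, locally uniformly up to $y=0$, to
a limit $(\eta,w^\pm)$ which inherits these bounds. The $L^2$-norm of any derivative of
$\eta$ or $w^\pm$ over a unit square or cube tends to zero as the square or cube moves to
infinity. By Sobolev's inequality $\eta$ and $w^\pm$ tend to zero at infinity. The fields
$w^\pm$ have zero curl and so define potentials $\Phi_\pm$. Equations
\eqref{eq:laplace}, \eqref{eq:kinematic} pass to the limit, and so does
\eqref{eq:dynamic} by Lemma \ref{lem:EL}. Moreover $|\eta(0)|\geq\gamma_0/2$.

If $\{u_n\}$ is bounded in $L^2$, then $\{\eta^{(n)}\}$ is bounded in $H^2$ by
\eqref{eq:eta}, and $\{w_n^\pm\}$ is bounded in $L^2(H)$ by \eqref{eq:neumann}. The limit
then has finite energy.
\end{proof}

\section{Amplitude estimates and waves of critical speed}\label{sec:amplitude}

The bound $\EE(u)\lesssim\ts$ only gives $\|u\|_\infty\lesssim\ts^{1/6}$ directly. For
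critical points the equation improves this estimate to the correct order.

\begin{lemma}\label{lem:upper}
Suppose that $\mu>0$, $\ts\leq1$ and that $u\in U$ is a critical point of $\FF$ with
$\EE(u)\lesssim\ts$. Then
\[
\|u\|_\infty^2\lesssim\ts,\qquad\|\eta(u)-u\|_\infty\lesssim\ts^{3/5}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dF} we have $m(\D)u=-\chi(\D)\big(M_3(u)+\sum_{n\geq5}M_n(u)\big)$. Using
\eqref{eq:Q}, \eqref{eq:M3}, and \eqref{eq:Mn} with $p=10$, $p_n=2$, we find that
\[
\|\Delta\zeta\|_2\lesssim|\kappa|\|\zeta\|_6^3
+\|\nabla\zeta\|_{10/3}\|\zeta\|_{10}^2+\|\zeta\|_{10}^5 .
\]
We use the two-dimensional Gagliardo--Nirenberg inequalities
\[
\|\nabla\zeta\|_{10/3}^2\lesssim\|\Delta\zeta\|_2\|\zeta\|_{10},\quad
\|\zeta\|_\infty^4\lesssim\|\Delta\zeta\|_2\|\zeta\|_6^3,\quad
\|\zeta\|_6^6\lesssim\|\nabla\zeta\|_2^4\|\zeta\|_2^2 .
\]
The first, together with Young's inequality and
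$\|\zeta\|_{10}^5\leq\|\zeta\|_\infty^2\|\zeta\|_6^3$, gives
$\|\Delta\zeta\|_2\lesssim(|\kappa|+\|\zeta\|_\infty^2)\|\zeta\|_6^3$. The second then
gives
\[
\|\zeta\|_\infty^4\lesssim|\kappa|\|\zeta\|_6^6+\ts\|\zeta\|_\infty^2 .
\]
If $\kappa\geq0$, then $\kappa\leq\ts$ and $\|\zeta\|_6^6\lesssim\ts$. If $\kappa<0$, then
$2|\kappa|\ts\leq\mu$ by \eqref{eq:ts}, and $\|\zeta\|_6^6\lesssim\ts^3/\mu$ by the third
inequality. In both cases $|\kappa|\|\zeta\|_6^6\lesssim\ts^2$, whence
$\|\zeta\|_\infty^2\lesssim\ts$. Finally, \eqref{eq:eta} shows that
\[
\|\eta(u)-u\|_\infty\lesssim\big(\|\zeta\|_\infty^2\|\zeta\|_6^3\big)^{2/5}
\lesssim\ts^{3/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (iv). Let $r_0$ be small and consider a solitary wave of finite energy with
$\|\eta\|_{W^{2,6}}\leq r_0$. Then $\eta\in Z$, and the velocity fields are those given by
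\eqref{eq:neumann}, by uniqueness in $L^2(H)$. Lemma \ref{lem:EL} shows that $N(\eta)=0$.
The function $u=\chi(\D)\eta$ satisfies $\|u\|_6\leq R/2$, and $\eta=\eta(u)$ by the
uniqueness in Lemma \ref{lem:reduction}. Thus $u$ is a nontrivial critical point of $\FF$,
and Proposition \ref{prop:lower} gives $\|\eta\|_\infty^2\gtrsim s$.

Now let $0<\mu\leq\delta$ and $A\geq A_\star-\delta$. Since
$\ts\lesssim s\leq2\delta+\sqrt\delta$, Proposition \ref{prop:PS} applies when $\delta$ is
small. Its sequence $\{u_n\}$ is bounded in $L^2$, and
$\|\eta(u_n)\|_\infty^2\gtrsim s>0$ by Proposition \ref{prop:lower}. Lemma
\ref{lem:compact} yields a solitary wave of finite energy with
$\|\eta\|_{W^{2,6}}^6\lesssim s$. Reducing $\delta$ if necessary, we have
$\|\eta\|_{W^{2,6}}\leq r_0$. By the previous paragraph $u=\chi(\D)\eta$ is then a critical
point of $\FF$, $\eta=\eta(u)$ and $\|\eta\|_\infty^2\gtrsim s$. The function $u$ is the
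weak limit of translates of a subsequence of $\{u_n\}$, so that $\EE(u)\lesssim s$ by lower
semicontinuity. Lemma \ref{lem:upper} and \eqref{eq:Q} give the remaining estimates in (i)
and, for these waves, in (iii).

Finally let $A_\star-\delta\leq A<A_\star$ and choose $\mu_n\downarrow0$. The corresponding
values of $s$ converge to $2\alpha>0$. The waves $\eta^{(n)}$ just constructed therefore
satisfy the hypotheses of Lemma \ref{lem:compact}, with $N(\eta^{(n)})=0$ and
$\gamma_0^2\gtrsim\alpha$. The lemma gives a solitary wave with $\mu=0$ and
$\|\eta\|_\infty^2\gtrsim\alpha$, which proves (ii). The upper bounds in (iii) pass to the
limit.
\end{proof}

\end{document}
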